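\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\gd}{\delta}
\newcommand{\cq}{\mathbb{Q}}
\newcommand{\norm}{\mathit{norm}}
\newcommand{\Succ}{\mathit{succ}}
\newcommand{\dotrgen}{{\dot r}_{\mathit{gen}}}
\newcommand{\res}{\restriction}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Fusion with creatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
The theorem of Shelah and Zapletal connecting creature forcings, integer games and properness follows from a short fusion argument, and it holds in ZFC.
\end{abstract}

\section{Introduction}

Shelah and Zapletal \cite{SZ} showed that two large families of tree forcings can be described by integer games. In their terminology, a game is \emph{attached} to a poset $P$ if it is given by Borel sets $C,D\subset\gw^\gw$ and a Borel map $f:C\to\gw^\gw$ with the following properties.

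\begin{enumerate}
\item The sets $A$ for which the second player can keep the play out of $D\cup f^{-1}A$ form a $\gs$-ideal.
\item Positive analytic sets have positive Borel subsets.
\item Forcing with the positive Borel sets under inclusion is equivalent to forcing with $P$.
\end{enumerate}

The forcings come from the creature framework of \cite{RS}. A \emph{creature} is a pair $\langle t,X\rangle$ with $t\in\gw^{<\gw}$ and $X$ a set of one-step extensions of $t$. Fix a \emph{simple norm}, that is, an arbitrary Borel map from creatures to nonnegative reals. The norm of a node $t$ in a tree $T$ is $\norm(t,\Succ_T(t))$. There are two posets, both ordered by inclusion.

\begin{description}
\item[$\cq_0$] consists of the trees in which every node has proper extensions of arbitrarily large norm.
\item[$\cq_1$] consists of the trees in which the norms tend to infinity along every branch.
\end{description}

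As in \cite{SZ}, the only assumption is that $\gw^{<\gw}\in\cq_1$. In particular, the norm need not be monotone or subadditive. Miller forcing is an instance of $\cq_0$ and Laver forcing is an instance of $\cq_1$. Each $\cq_i$ comes with a family of small sets $I_i$ and a game $G_i$, recalled below. We prove the following in ZFC.

\begin{theorem}
\label{main}
$I_0$ is a $\gs$-ideal, $\cq_0$ is proper, and $G_0$ is attached to $\cq_0$. For $\cq_1$ the following are equivalent, and they imply that $\cq_1$ is proper:
\begin{enumerate}
\item[(a)] $\cq_1$ has continuous reading of names;
\item[(b)] $I_1$ is a $\gs$-ideal;
\item[(c)] $G_1$ is attached to $\cq_1$.
\end{enumerate}
\end{theorem}

The main result of \cite{SZ} consists of the assertion about $\cq_0$ and, under large cardinal hypotheses, the implications from (a) to (b) and from (b) to (c) and to properness. The difficult one is the last. Its proof there uses a measurable cardinal, a tree representation of a set of strategies, an auxiliary game played with conditions and dense sets, and determinacy for Boolean combinations of analytic sets. Here it comes from Lemma~\ref{key}, which consists of two brief claims about open sets and a fusion. No game enters that argument. It also returns continuous reading of names, and so gives the converse implications.

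Let us indicate what is borrowed. The plan of carrying along a condition which is ``good'' at level $n$, and then raising $n$, is taken from the proof of \cite[Claim 3.8]{SZ}. Goodness is defined there by quantifying over strategies. Our simplification is to test it against open sets, so that its failure produces a single small $G_\gd$ set. Stacking wellfounded trees is a standard device. It appears in the rank arguments which derive continuous reading of names from combinatorial assumptions on the norm \cite{RS,MR}, and in Miller's dichotomy for Laver trees \cite{Mi}, which is close to Lemma~\ref{analytic}. The treatment of $\cq_0$ follows the familiar pattern for ideals generated by closed sets \cite{Ke77,So,Za}. The translations between strategies and trees in Lemmas~\ref{game0} and~\ref{game1} are essentially those of \cite{SZ}.

Section 2 deals with $\cq_0$. Section 3 proves that (a) and (b) are equivalent and imply properness. Section 4 proves the dichotomies which show that the games are attached. We quote two classical results. One is Borel determinacy \cite{Ma}, needed only for statements about the games. The other is Novikov's separation theorem \cite[Theorem 28.5]{Ke}: countably many analytic sets with empty intersection have Borel supersets with empty intersection.

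Trees are nonempty subtrees of $\gw^{<\gw}$ without terminal nodes. We write $[T]$ for the set of branches of $T$, $T\res t$ for the nodes of $T$ comparable with $t$, and $[t]$ for the basic open set given by $t$. Inclusion $\subset$ allows equality. A \emph{front} of $T$ is an antichain of nodes meeting every branch. A set is \emph{$i$-thin} if it contains no $[T]$ with $T\in\cq_i$. Stronger conditions are smaller, and $\dotrgen$ names the generic branch. If $\dot r$ names an element of $\gw^\gw$, a condition \emph{allows} $t$ if some strengthening of it forces $t\subset\dot r$. The name \emph{avoids} a ground model Borel set if it is forced out of the reinterpretation of that set. Statement numbers in \cite{SZ} refer to the arXiv version.

\section{The $\cq_0$ forcing}

\begin{definition}
$I_0$ consists of the subsets of $0$-thin $F_\gs$ sets.\footnote{Definition 2.1 of \cite{SZ} has $\cq_1$ in place of $\cq_0$, a misprint.}
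\end{definition}

\begin{definition}
In the game $G_0(A)$, Adam opens with a node $t_0$. During stage $n$ he lists one-step extensions of $t_n$, one per round and possibly with repetitions. After each round Eve passes or accepts a listed node. Acceptance ends the stage, and Adam extends the accepted node to a node $t_{n+1}$ of his choice. If stage $n$ never ends, Adam wins just in case the listed creature has norm $\geq n$. If all stages end, he wins just in case the \emph{outcome} $\bigcup_nt_n$ is in $A$.
\end{definition}

This is an integer game of the required form. The set $C$ consists of the plays in which all stages end, $f$ is the outcome, and $D$ consists of the plays which Adam wins in an unending stage.

\begin{lemma}
\label{game0}
\begin{enumerate}
\item $I_0$ is the $\gs$-ideal generated by the $0$-thin closed sets.
\item Adam has a winning strategy in $G_0(A)$ if and only if $A$ is not $0$-thin.
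\item Eve has a winning strategy in $G_0(A)$ if and only if $A\in I_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If countably many closed sets cover $[T]$, then by the Baire category theorem one of them contains some $[T\res t]$ with $t\in T$. This proves (1).

If $T\in\cq_0$ and $[T]\subset A$, Adam wins by choosing $t_n\in T$ of norm $\geq n$ and listing its successors in $T$. Conversely, fix a winning strategy for him. Once it has chosen $t_n$, let Eve pass forever. The strategy lists a set $X$ with $\norm(t_n,X)\geq n$. For each $s\in X$, go to the position where Eve accepts $s$ at its first appearance, and repeat. The nodes so obtained generate a tree in which $t_n$ has successor set exactly $X$. This tree is in $\cq_0$, and its branches are outcomes of plays following the strategy. This proves (2).

By (2) and Borel determinacy, Eve wins on each set in $I_0$. Now fix a winning strategy for her in $G_0(A)$. Let $v$ be a position following it at which Adam is about to choose some $t_n$, and let $s$ be the last accepted node (empty if $n=0$). Let $K_v$ be the closed set of those $x\in[s]$ which extend no node that the strategy can accept in the stage following $v$. This set is $0$-thin. Indeed, if $T\in\cq_0$ and $[T]\subset K_v$, Adam can choose $t_n\supset s$ in $T$ of norm $\geq n$ and list its successors, and Eve must accept one of them. A point outside all the sets $K_v$ can be followed from stage to stage, so it is the outcome of a play following her strategy and is not in $A$. Thus $A\subset\bigcup_vK_v\in I_0$.
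\end{proof}

The fusion arguments for both forcings will produce the same kind of object.

\begin{definition}
Let $P$ be a poset and $\dot r$ a $P$-name for an element of $\gw^\gw$. Let $M$ be a countable elementary submodel of some large $H_\theta$ containing $P$, $\dot r$ and the norm. List the open dense subsets of $P$ in $M$ as $O_n:n\in\gw$. A \emph{scheme} below $p\in P\cap M$ on a tree $S$ consists of fronts $F_n:n\in\gw$ of $S$ and conditions $p_t\leq p$ in $M$, for $t\in\bigcup_nF_n$, such that
\begin{enumerate}
\item $p_t$ allows $t$;
\item each $s\in F_{n+1}$ properly extends some $t\in F_n$, with $p_s\leq p_t$ and $p_s\in O_n$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{scheme}
Suppose that $S\in\cq_i$ carries a scheme below $p$.
\begin{enumerate}
\item Every $x\in[S]$ equals $\dot r/g$ for an $M$-generic filter $g\subset P\cap M$ containing $p$.
\item If $P=\cq_i$ and $\dot r=\dotrgen$, then $S\res t\leq p_t$ for all $t\in\bigcup_nF_n$, and $S$ is an $M$-master condition below $p$.
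\end{enumerate}
\end{lemma}

\begin{proof}
The conditions $p_t$ with $t\subset x$ descend and meet every $O_n$, so they generate an $M$-generic filter $g$. For long enough $t\subset x$, the condition $p_t$ decides $\dot r\res k$. As it allows $t$, the value is $x\res k$. This proves (1).

In (2), the tree $p_s$ allows $s$, so $s\in p_s$. Every node of $S\res t$ is an initial segment of some $s\supset t$ in a later front, and $s\in p_s\subset p_t$. Hence $S\res t\leq p_t$ and $S\leq p$. Any $S'\leq S$ contains a node $t\in F_{n+1}$, and then $S'\res t\leq p_t\in O_n\cap M$. So $O_n\cap M$ is predense below $S$.
\end{proof}

\begin{lemma}
\label{fusion0}
If $\dot r$ avoids all $0$-thin closed sets, then below every $p\in P\cap M$ there is a scheme on a tree in $\cq_0$. In particular, $\cq_0$ is proper.
\end{lemma}

\begin{proof}
Start with $F_0=\{\emptyset\}$ and $p_\emptyset=p$. Suppose that $t\in F_n$ and $p_t\Vdash t\subset\dot r$. The nodes allowed by $p_t$ form a tree $W$, and $p_t\Vdash\dot r\in[W]$. So $[W]$ is not $0$-thin, and $W$ contains a tree $T\in\cq_0$. Choose $u\supset t$ of norm $>n$ in $T$. Put each $s\in\Succ_T(u)$ into $F_{n+1}$, with a condition $p_s\leq p_t$ in $O_n\cap M$ forcing $s\subset\dot r$. The sets $F_n$ generate a tree in $\cq_0$ and are fronts of it.

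If $K$ is closed and $0$-thin, every $T\in\cq_0$ has a node $t$ with $[t]\cap K=\emptyset$. Thus $\dotrgen$ avoids $K$, and Lemma~\ref{scheme}(2) gives properness.
\end{proof}

\section{The $\cq_1$ forcing}

In this section \emph{thin} means $1$-thin.

\begin{definition}
$I_1$ consists of the subsets of thin coanalytic sets.
\end{definition}

\begin{definition}
In the game $G_1(A)$, Adam opens with a node $t_0$. At stage $n$ he announces $m_n\in\gw$ and then lists one-step extensions of $t_n$ as in $G_0$. The node that Eve accepts becomes $t_{n+1}$. If stage $n$ never ends, Adam wins just in case the listed creature has norm $>m_n$. If all stages end, he wins just in case $m_n\to\infty$ and the outcome $\bigcup_nt_n$ is in $A$.
\end{definition}

Here $C$ consists of the plays in which all stages end and $m_n\to\infty$, while $D$ and $f$ are as before.

A \emph{$(t,n)$-tree} is a tree $T\in\cq_1$ such that $T=T\res t$ and all nodes extending $t$, including $t$, have norm $>n$. We need just one property of $\cq_1$:
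\begin{equation}
\label{tail}
\begin{gathered}
\text{for all $T\in\cq_1$ and $n\in\gw$ there are arbitrarily long $t\in T$}\\
\text{such that $T\res t$ is a $(t,n)$-tree.}
\end{gathered}
\end{equation}
Indeed, if there were no such $t$, some branch would pass through infinitely many nodes of norm $\leq n$. If one $t$ works, so do its extensions in $T$.

\begin{lemma}
\label{game1}
\begin{enumerate}
\item Adam has a winning strategy in $G_1(A)$ if and only if $A$ is not thin.
\item If Eve has a winning strategy in $G_1(A)$, then $A\in I_1$. The converse holds if $A$ has a thin Borel superset, and it holds for all $A$ under analytic determinacy.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $T\in\cq_1$ and $[T]\subset A$. Adam opens with a node given by (\ref{tail}) for $n=0$. At each stage he announces the largest integer strictly below the norm of $t_n$ in $T$, and lists the successors of $t_n$ in $T$. Conversely, the construction in Lemma~\ref{game0}(2) turns a winning strategy for Adam into a tree. Its branches are outcomes of plays following the strategy, and along such a play the norm of $t_n$ exceeds $m_n$. So the tree is in $\cq_1$ and its branches are in $A$.

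For (2), take a winning strategy for Eve. The outcomes of the plays in $C$ which follow it form an analytic set. Its complement $B$ contains $A$, and the strategy wins $G_1(B)$, so $B$ is thin by (1). For the converse, apply (1) and determinacy to a thin superset of $A$.
\end{proof}

\begin{definition}
$\cq_1$ has \emph{continuous reading of names} if, given $T\in\cq_1$ and open dense sets $O_n\subset\cq_1$ for $n\in\gw$, there is $S\leq T$ such that for each $n$, every branch of $S$ has an initial segment $t$ with $S\res t\in O_n$.
\end{definition}

\begin{lemma}
\label{ideal}
Continuous reading of names implies that $I_1$ is a $\gs$-ideal.
\end{lemma}

\begin{proof}
Call a set $B$ \emph{measurable}, in the manner of Marczewski, if the trees $T\in\cq_1$ with $[T]\subset B$ or $[T]\cap B=\emptyset$ are dense. Let $B_n:n\in\gw$ be measurable and let $T\in\cq_1$. Apply continuous reading of names to the corresponding open dense sets to get $S\leq T$. If a branch of $S$ lies in $B_n$, then it has an initial segment $t$ with $[S\res t]\subset B_n$. Therefore
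\begin{equation}
\label{alt}
\text{some $S'\leq T$ has $[S']$ inside a single $B_n$ or disjoint from all $B_n$.}
\end{equation}
So the measurable sets are closed under countable unions. They are closed under complements and include the basic open sets, hence they include all Borel sets. By (\ref{alt}) again, countably many thin Borel sets cannot cover any $[T]$ with $T\in\cq_1$.

If countably many thin coanalytic sets $B_n$ covered $[T]$, Novikov's theorem applied to the sets $[T]\setminus B_n$ would shrink them to Borel sets still covering $[T]$. Thus a countable union of thin coanalytic sets is thin, and it is coanalytic.
\end{proof}

We come to the main point. It needs no hypothesis on $I_1$.

\begin{lemma}
\label{key}
Let $P$ be any poset and $\dot r$ a $P$-name avoiding all thin $G_\gd$ sets. Then below every $p\in P\cap M$ there is a scheme on a tree in $\cq_1$.
\end{lemma}

\begin{proof}
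For a condition $q$ and a node $t$, call the pair $(q,t)$ \emph{$n$-good} if every open set $U$ with
\[
q\Vdash(t\subset\dot r\to\dot r\in U)
\]
contains $[T]$ for some $(t,n)$-tree $T$. Taking $U=\emptyset$ shows that in this case $q$ allows $t$.

\begin{claim}
\label{exist}
For all $q$ and $n$ there are arbitrarily long $t$ such that $(q,t)$ is $n$-good.
\end{claim}

Suppose that this fails for all $t$ of length $\geq k$, as witnessed by open sets $U_t$. Then $q$ forces $\dot r$ into the $G_\gd$ set
\[
B=\{x:x\in U_t\text{ for all }t\subset x\text{ of length }\geq k\}.
\]
So $B$ is not thin, and $[T]\subset B$ for some $T\in\cq_1$. By (\ref{tail}), $T\res t$ is a $(t,n)$-tree for some $t\in T$ of length $\geq k$. But $[T\res t]\subset U_t$, contrary to the choice of $U_t$.

\begin{claim}
\label{step}
Let $(q,t)$ be $n$-good and let $O\subset P$ be open dense. There are a $(t,n)$-tree $T$ and a front $F$ of $T$, consisting of proper extensions of $t$, such that for each $s\in F$ some $q_s\leq q$ in $O$ makes $(q_s,s)$ $(n+1)$-good.
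\end{claim}

Let $E$ be the set of nodes $s$ longer than $t$ for which such a $q_s$ exists, and let $U=\bigcup_{s\in E}[s]$. By Claim~\ref{exist}, every condition in $O$ below $q$ allows a node in $E$. Hence $q\Vdash\dot r\in U$. Goodness now gives a $(t,n)$-tree $T$ with $[T]\subset U$. Let $F$ be the set of minimal nodes of $E\cap T$.

\medskip

To build the scheme, choose $t_0$ with $(p,t_0)$ $0$-good, and put $F_0=\{t_0\}$ and $p_{t_0}=p$. Suppose that $(p_t,t)$ is $n$-good and $p_t\in M$ for each $t\in F_n$. Apply Claim~\ref{step} to each of these pairs and $O_n$, getting a $(t,n)$-tree $T_t$ with a front. Let $F_{n+1}$ be the union of these fronts. For $s\in F_{n+1}$ let $p_s$ be a condition $q_s$ as in the claim, chosen in $M$ by elementarity.

Let $S$ be the tree generated by $\bigcup_nF_n$. From a node $t\in F_n$ until $F_{n+1}$ is reached, $S$ and $T_t$ have the same nodes with the same immediate successors. So a branch of $S$ through $t$ must reach $F_{n+1}$, and it meets only norms $>n$ on the way. Thus every $F_n$ is a front of $S$, and $S\in\cq_1$.
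\end{proof}

Together with Lemma~\ref{scheme}(1), this proves \cite[Claim 3.7]{SZ} in ZFC: the values of $\dot r$ under $M$-generic filters containing $p$ form an $I_1$-positive set.

\begin{lemma}
\label{proper}
Suppose that no $[T]$ with $T\in\cq_1$ is covered by countably many thin $G_\gd$ sets, as is the case when $I_1$ is a $\gs$-ideal. Then $\cq_1$ is proper and has continuous reading of names.
\end{lemma}

\begin{proof}
Let $B=\bigcap_kU_k$ be thin, with each $U_k$ open, and let $T\in\cq_1$. The set $B$ and the closed sets $[T]\setminus U_k$ cover $[T]$. So one of these closed sets contains $[T']$ for some $T'\in\cq_1$. Then $T'\leq T$ and $T'\Vdash\dotrgen\notin U_k$. Hence $\dotrgen$ avoids $B$.

Now Lemmas~\ref{key} and~\ref{scheme}(2) give a master condition $S$ below any $p\in\cq_1\cap M$, so $\cq_1$ is proper. Moreover, $S\res t\in O_n$ for all $t$ in the front $F_{n+1}$. Since $M$ can be chosen to contain any given condition and countably many given open dense sets, continuous reading of names follows.
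\end{proof}

Properness alone does not imply the conditions of Theorem~\ref{main}.

\begin{example}
Let $\norm(t,X)=|t|$ if $X$ contains all one-step extensions of $t$, and let it be $0$ otherwise. By (\ref{tail}), the trees $\gw^{<\gw}\res t$ are dense in $\cq_1$, so this is Cohen forcing. The thin sets are those with empty interior. A countable dense set and its complement are both in $I_1$, so $I_1$ is not an ideal.
\end{example}

\section{The dichotomies}

Put $J_0=I_0$, and let $J_1$ consist of the sets covered by countably many $1$-thin $G_\gd$ sets. The next two lemmas hold for every simple norm. They take the place of analytic determinacy in the proof that the games are attached.

\begin{lemma}
\label{analytic}
For $i\in\{0,1\}$, every analytic set $A\subset\gw^\gw$ belongs to $J_i$ or contains $[S]$ for some $S\in\cq_i$.
\end{lemma}

\begin{proof}
Suppose that $A\notin J_i$, and let $h$ map $\gw^\gw$ continuously onto $A$. Let $P$ consist of the closed sets $K$ with $h[K]\notin J_i$, ordered by inclusion. By countable additivity, for each $k$ it is dense that the points of $K$ agree on their first $k$ coordinates, and likewise for $h[K]$. Let $\dot r$ name the union of the nodes $t$ such that $h[K]\subset[t]$ for some $K$ in the generic filter.

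Let $B=\bigcap_kU_k\in J_i$ with each $U_k$ open, and let $K\in P$. Since $h[K]\setminus B\notin J_i$, one of the closed sets $K\setminus h^{-1}U_k$ is a condition, and it forces $\dot r\notin U_k$. So $\dot r$ avoids $B$. Take $M$ containing $h$. Lemma~\ref{fusion0} or Lemma~\ref{key}, followed by Lemma~\ref{scheme}(1), gives $S\in\cq_i$ each of whose branches is $\dot r/g$ for an $M$-generic filter $g$. The closed sets in $g$ shrink to a point $y$, and $\dot r/g=h(y)\in A$.
\end{proof}

\begin{lemma}
\label{eve}
If Eve has a winning strategy in $G_1(A)$, then $A\in J_1$.
\end{lemma}

\begin{proof}
Consider the positions $v$ which follow her strategy and end with Adam's opening move or with an acceptance. Let $t_v$ be the node reached. Let $R(v,n)$ be the set of such positions $w\supset v$ in which all numbers announced after $v$ equal $n$. The closed set
\[
K(v,n)=\{x\in[t_v]:\text{if $t_v\subset t\subset x$, then $t=t_w$ for some $w\in R(v,n)$}\}
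\]
meets $[T]$ for every $(t_v,n)$-tree $T$. Indeed, Adam can keep announcing $n$ and listing successors in $T$, and Eve must end every stage.

Define $G_\gd$ sets
\[
X=\gw^\gw\setminus\bigcup_{v\text{ an opening move}}K(v,0),\qquad
X(v,n)=K(v,n)\setminus\bigcup_{v\neq w\in R(v,n)}K(w,n+1).
\]
These sets are $1$-thin. Suppose that $T\in\cq_1$ and $[T]\subset X(v,n)$. By (\ref{tail}), choose $t\in T$ longer than $t_v$ so that $T\res t$ is a $(t,n+1)$-tree. Then $t=t_w$ for some $w\in R(v,n)$ other than $v$, so $[T]$ meets $K(w,n+1)$, a contradiction. For $X$, let Adam open with a node $t$ such that $T\res t$ is a $(t,0)$-tree.

If $x$ is in none of these countably many sets, we can choose an opening move $v_0$ and then positions $v_{n+1}\in R(v_n,n)\setminus\{v_n\}$ so that $x\in K(v_n,n)$ for all $n$. Their union follows Eve's strategy, its announced numbers tend to infinity, and its outcome is $x$. Hence $x\notin A$.
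\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Lemmas~\ref{game0}, \ref{fusion0}, \ref{ideal} and~\ref{proper}, only the assertions about attached games remain. Let $i=0$, or let $i=1$ and assume (b). Then every set in $J_i$ has an $i$-thin Borel superset. By Lemmas~\ref{game0}, \ref{game1} and~\ref{eve}, the sets on which Eve wins $G_i$ are exactly those in the $\gs$-ideal $J_i$. Every set $[T]$ with $T\in\cq_i$ is $J_i$-positive, and by Lemma~\ref{analytic} every positive analytic set contains one. Thus $T\mapsto[T]$ embeds $\cq_i$ densely in the positive Borel sets, and $G_i$ is attached to $\cq_i$.

Finally, assume (c). By Lemma~\ref{game1}, the $\gs$-ideal of sets on which Eve wins contains all $1$-thin $G_\gd$ sets and no $[T]$ with $T\in\cq_1$. Lemma~\ref{proper} gives (a).
\end{proof}

Under analytic determinacy, Lemma~\ref{game1}(2) identifies the ideal of the game $G_1$ with $I_1$, as in \cite{SZ}. Also, if (a)--(c) hold and $G_1(A)$ is determined, then $A$ contains the branches of a condition or has a $1$-thin $G_{\gd\gs}$ superset. This replaces the coanalytic superset in the first dichotomy of \cite[Lemma 4.1]{SZ} by a Borel one. The further applications in \cite[Section 4]{SZ}, to iterated Fubini powers and to the Solovay model, are not reproved here.

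\end{document}
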